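\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathsf{E}}
\def\P{\mathcal{P}}

\title{On the number of bridgeless frameworks in a planar point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that any $n$ points in the real plane realise $\gg n^{m-1}$ distinct vectors of edge lengths of a fixed connected graph on $m$ vertices, provided that the graph has no bridge. This is the exact order of the minimum, and the bound is false for every graph with a bridge. Bounds without loss were known for rigid graphs. For the four-cycle the result is $\gg n^3$, stronger than the $n^3\log^{-2}n$ expected by Passant. The sets that come close to the minimum are also described, for every connected graph other than a tree: they contain a large subset with small doubling under translations or under rotations. The proofs combine the Guth-Katz bound for rich isometries with the recent weak pinned distance theorem.
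\end{abstract}

\section{Introduction}
Given a connected simple graph $G=(V,E)$ on $m\geq 3$ vertices and a set $\P\subset\R^2$ of $n\geq m$ points, call an injective map $\varphi:V\to\P$ a {\em framework}, and the vector $(\|\varphi(u)-\varphi(v)\|)_{uv\in E}$ its {\em type}. Let $\Delta_G(\P)$ be the set of all types. How small can it be? An arithmetic progression has $O(n^{m-1})$ types, whatever the graph. We determine exactly for which graphs no point set does better by more than a constant factor.

For a single edge this is the distinct distance problem of Erd\H os \cite{Erd}. There the square grid does save a factor $\sqrt{\log n}$, and Guth and Katz \cite{GuK} proved that one cannot save more than $\log n$. Their theorem gives the order $n^2$, without a logarithm, for triangles \cite{R1}. Iosevich and Passant \cite{IP} obtained the order $n^{m-1}$ for minimally infinitesimally rigid graphs, and Dewar et al. \cite[Corollary 1.8]{D} for generically rigid ones.

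Non-rigid graphs are harder, since two frameworks of the same type need not be related by an isometry. Rudnev \cite{R2} settled the first case, the hinge or path with two edges, up to logarithms, with the bound $n^2\log^{-3}n$. Passant \cite{Pa} extended this to graphs with a Hamiltonian path. His bound for the four-cycle is $n^3\log^{-13}n$. He expected $n^3\log^{-2}n$ to be true, and singled out an improvement in this case as a hard problem. The weak pinned distance theorem \cite{OA} now gives $n^{m-1-\varepsilon}$ for every connected graph, by the spanning tree argument of \cite{IP}; see \cite{B}. All the bounds for non-rigid graphs that we know of lose a factor that grows with $n$.

\medskip
Throughout, the constants hidden in $\ll,\gg,\sim$ and $O(\cdot)$ may depend on $G$, and logarithms are to base $2$. A {\em bridge} is an edge lying on no cycle. The main result shows that the loss has nothing to do with rigidity, and is caused by bridges alone.

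\begin{theorem}\label{main}
If $G$ has no bridge, then $|\Delta_G(\P)|\gg n^{m-1}$ for every $n$-point set $\P\subset\R^2$. Consequently,
$$\min_{|\P|=n}|\Delta_G(\P)|\sim n^{m-1}\quad\mbox{if and only if $G$ has no bridge.}$$
\end{theorem}

In particular, $n$ points determine $\gg n^{m-1}$ types of $m$-gons, when only the side lengths are recorded.

Erd\H os also asked whether sets with few distances must have lattice structure. The next theorem answers the corresponding question for every connected graph that is not a tree.

\begin{theorem}\label{inverse}
There is $C=C(G)$ with the following property. Let $|\Delta_G(\P)|\leq Kn^{m-1}$, where $K\geq2$. If $G$ has no bridge, there is $Z\subseteq\P$ with $|Z|\geq K^{-C}n$, such that either
\begin{itemize}
\item[{\rm(i)}] $|Z-Z|\leq K^C|Z|$, or
\item[{\rm(ii)}] $Z$ lies on a circle and determines at most $K^C|Z|$ distinct distances.
\end{itemize}
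If $G$ is only assumed to contain a cycle, the same holds with $Kn^\delta$ in place of $K$ in the conclusion, for any fixed $\delta>0$ and all sufficiently large $n$.
\end{theorem}

Conversely, either alternative implies $|\Delta_G(Z)|\ll K^{O(1)}|Z|^{m-1}$. For triangles and bounded $K$, a structure theorem of this kind is due to Mansfield and Passant \cite{MP}. Theorem \ref{inverse} also gives a gain for sets in general position.

\begin{corollary}\label{gp}
There is an absolute $\beta>0$ such that the following holds. If $G$ has no bridge, $n$ is sufficiently large, and $\P$ has no three points on a line and no four on a circle, then $|\Delta_G(\P)|\geq n^{m-1}\exp((\log n)^\beta)$.
\end{corollary}

One cannot take $\beta>1/2$, since the general position sets constructed in \cite{EFPR} have only $n\exp(O(\sqrt{\log n}))$ differences.

We do not find the minimum for graphs with bridges. In particular, the order $n^2\log^{-1}n$ suggested for hinges in \cite{R2} is not proved here; it would imply the Erd\H os conjecture $n/\sqrt{\log n}$ for distances. Also, the constant in Theorem \ref{main} is not explicit, because Theorem \ref{pin} below comes without a rate.

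\medskip
As in \cite{R2}, the proof counts pairs $(\varphi,\psi)$ of frameworks of the same type. Under the Elekes-Sharir map \cite{ES}, a vertex $v$ becomes the line in $\R^3$ indexed by $(\varphi(v),\psi(v))$, and adjacent vertices become meeting lines. We look at each hinge $uvw$ lying on a cycle of $G$. If $\|\varphi(u)-\varphi(w)\|\neq\|\psi(u)-\psi(w)\|$, the two outer lines are skew. Skew lines seldom have many common transversals in the family, and closing the cycle then saves a power of $n$. If the two distances agree for all such hinges, the pair is pieced together from isometries, which can be counted with no logarithmic loss. Sets with very rich lines or circles need separate treatment.

Two results on distances are the main tools. The first is \cite[Proposition 2.5]{GuK}.\footnote{It is stated there for orientation-preserving isometries. For the others, apply it to the union of $Q$ and a mirror image of $Q$.}

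\begin{theorem}[Guth-Katz]\label{GK}
Let $Q\subset\R^2$ have at most $n$ points, and let $k\geq2$. There are $O(n^3/k^2)$ isometries $g$ with $|Q\cap g^{-1}Q|\geq k$.
\end{theorem}

The second is the main theorem of \cite{OA}.

\begin{theorem}[OpenAI]\label{pin}
Fix $\varepsilon>0$. In an $n$-point set $Q\subset\R^2$, there are $o(n^2)$ ordered pairs $(x,y)$ of distinct points such that the circle about $x$ through $y$ contains at least $n^\varepsilon$ points of $Q$. The bound is uniform in $Q$.
\end{theorem}

We also use the theorem of Pach and de Zeeuw \cite{PZ} that $N$ points on a plane algebraic curve of bounded degree, containing no line or circle, determine $\gg N^{4/3}$ distances. Finally, Theorem \ref{inverse} needs the following consequence of the energy bound of Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}.

\begin{theorem}\label{aff}
Let $S$ be a finite set of maps $z\mapsto az+b$ with $a\in\C^*$, $b\in\C$. Suppose that no complex line contains more than $\mu$ of the points $(a,b)$. Then the equation $g^{-1}h=g'^{-1}h'$ has $O(\mu^{1/2}|S|^{5/2})$ solutions in $S$.
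\end{theorem}

\section{Proof of Theorem \ref{main}}

Begin with the upper bounds. Let $\P$ consist of $n$ points of the square grid of side $\lceil\sqrt n\rceil$. It has $O(n)$ differences and $O(n/\sqrt{\log n})$ distances \cite{Erd}. If $G$ has $b$ bridges, their removal leaves $b+1$ components. A component with $m_i$ vertices has $O(n^{m_i-1})$ placements up to translation. Hence
$$|\Delta_G(\P)|\ll n^{m-b-1}\left(\frac{n}{\sqrt{\log n}}\right)^b=\frac{n^{m-1}}{(\log n)^{b/2}}\,.$$

It remains to prove the lower bound, and we may take $n$ large. Steps 1--4 apply to any connected $G$ and will be used again in the next section. Put $c=1/(12m)$, and assume, as we may, that
\begin{equation}\label{few}
|\Delta_G(\P)|\leq n^{m-1+c}.
\end{equation}
Let $D$ be the number of distances determined by $\P$. A {\em conic} is the zero set of a nonzero real polynomial of degree at most two. A {\em curve} is a line, an ellipse (possibly a circle), a parabola or a hyperbola. Every conic is contained in a union of two curves.

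\medskip\noindent{\sf Step 1. Admissible pairs.}
If a curve $\gamma$ contains $N\geq2m$ points of $\P$, then
\begin{equation}\label{dist}
D\ll n+\frac{|\Delta_G(\P)|}{N^{m-2}}\,.
\end{equation}
Indeed, at least $D-n$ distances are realised by pairs avoiding the centre of $\gamma$, if $\gamma$ is a circle. Choose one such pair for each of these distances, and place on it the first edge of a spanning tree of $G$. Place the other vertices on $\gamma$ one by one along the tree. Each new edge can be given at least $(N-m)/4$ different lengths, and we keep one point for each length. Different sequences of choices give different types, and \eqref{dist} follows.

Call a curve {\em heavy} if it contains at least $n^{1-c}$ points of $\P$. Two curves share at most four points, so there are at most $2n^c$ heavy curves.

\begin{lemma}\label{adm}
Fix $\varepsilon>0$. There are a set $Q\subseteq\P$ with $|Q|\geq n/2$, a number $\rho$, and a symmetric family of {\em admissible} pairs of distinct points of $Q$, with the following properties. All but $o(n^2)$ pairs in $Q^2$ are admissible. For $x\in Q$, every circle about $x$ contains at most $\rho$ points $y$ with $(x,y)$ admissible. Moreover, either
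\begin{itemize}
\item[{\rm(a)}] $\rho=n^\varepsilon$, and no conic contains more than $2n^{1-c}$ points of $Q$; or
\item[{\rm(b)}] $\rho=4$, and every heavy curve is a line or a circle.
\end{itemize}
\end{lemma}

\begin{proof}
If at least half of the points of $\P$ lie on no heavy curve, let $Q$ be the set of these points. Discard the pairs counted in Theorem \ref{pin}, and their reverses. This gives (a).

Otherwise let $Q$ be the set of points lying on heavy curves. By \eqref{few} and \eqref{dist},
$$D\leq n^{1+mc}=n^{13/12}.$$
Since $c\leq1/36$, the Pach-de Zeeuw theorem shows that every heavy curve is a line or a circle.

Fix a heavy curve $\gamma$. Parametrise $\P\cap\gamma$ by a set $A\subset\R$, using arc length for a line and the angle in $[0,2\pi)$ for a circle. Then $|A|\geq n^{35/36}$ and $|A-A|\leq4D+1$. For a function $f$, strictly convex or strictly concave on an interval, let $t$ be the number of points of $A\times A$ on its graph. We claim that
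\begin{equation}\label{convex}
t\ll |A-A|^{4/3}|A|^{-2/3}\ll n^{4/5}.
\end{equation}
This is the argument of Elekes, Nathanson and Ruzsa \cite{ENR}.\footnote{Additive structure on rich lines and circles was exploited for the distance problem in \cite{SZZ} and \cite{RRS}.} The $|A|^2$ translates of the graph by the vectors of $-(A\times A)$ meet pairwise at most once, and each contains at least $t$ points of $(A-A)\times(A-A)$. The Szemer\'edi-Trotter theorem for such curves \cite{Sz} gives
$$t|A|^2\ll(|A-A|\,|A|)^{4/3}+|A-A|^2.$$
As $|A-A|\leq|A|^2$, the first term dominates, and \eqref{convex} follows.

Define the {\em level} of $y\in\P$ to be its distance from $\gamma$ if $\gamma$ is a line, and from the centre if $\gamma$ is a circle. The centre itself is left out. Suppose $y,y'$ have different levels $\lambda,\lambda'$. Then
\begin{equation}\label{level}
|\{(x,x')\in(\P\cap\gamma)^2:\ \|x-y\|=\|x'-y'\|\}|\ll n^{4/5}.
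\end{equation}
To see this, let $a,a'$ be the parameters of $x,x'$, and $\alpha,\alpha'$ those of the points of $\gamma$ nearest to $y,y'$. For a line, the equation is the hyperbola
$$(a-\alpha)^2-(a'-\alpha')^2=\lambda'^2-\lambda^2\neq0.$$
For a circle it has the form
$$\cos(a'-\alpha')=u\cos(a-\alpha)+w,\qquad u=\lambda/\lambda'\notin\{0,1\}.$$
Put $X=\cos(a-\alpha)$. Away from the $O(1)$ values of $a$ with $|uX+w|=1$, the second derivative of $\arccos(uX+w)$ in $a$ vanishes only if
$$uwX^2+(u^2+w^2-1)X+uw=0,$$
and this polynomial is nonzero. So in both cases the solutions lie on $O(1)$ strictly convex or concave graphs, apart from $O(1)$ points. Now \eqref{convex} gives \eqref{level}.

Let $n_\lambda(r)$ count the pairs $(x,y)\in(\P\cap\gamma)\times\P$ at distance $r>0$ with $y$ of level $\lambda$. For each $r$, retain the pairs of one most popular level, and discard the remaining $e(r)$ pairs. Writing $T=\sum_\lambda n_\lambda(r)$, one has
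$$\sum_{\lambda\neq\lambda'}n_\lambda(r)n_{\lambda'}(r)\geq T\bigl(T-\max_\lambda n_\lambda(r)\bigr)\geq e(r)^2.$$
By \eqref{level} and Cauchy-Schwarz,
$$\sum_re(r)\ll\bigl(D\,n^2\,n^{4/5}\bigr)^{1/2}\leq n^{233/120}.$$
Summed over the at most $2n^{1/36}$ heavy curves, this is $o(n^2)$.

Assign each $x\in Q$ to one heavy curve through it. Call $(x,y)\in Q^2$ admissible if $(x,y)$ is retained for the curve of $x$, and $(y,x)$ for the curve of $y$. At most $2n$ further pairs are lost to centres. Given $x$, the distance $\|x-y\|$ now determines the level of $y$, and so leaves at most four choices for $y$. This gives (b).
\end{proof}

From now on, $M\geq1$ is the largest number of points of $Q$ on a conic.

\medskip\noindent{\sf Step 2. Skew pairs.}
We call the elements $l=(x,x')$ of $Q^2$ {\em lines}, with the Elekes-Sharir map in mind, although everything will be computed in the plane. Two lines $(x,x')$ and $(y,y')$ are {\em skew} if $\|x-y\|\neq\|x'-y'\|$. They are {\em adjacent} if these distances are equal and both $(x,y)$ and $(x',y')$ are admissible. Write $N(l)$ for the set of lines adjacent to $l$. For each $y$, at most $\rho$ lines $(y,y')$ lie in $N(l)$. In particular,
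\begin{equation}\label{deg}
|N(l)|\leq\rho n.
\end{equation}

The next lemma rests on a planar form of the classical fact that the transversals of three skew lines sweep out a regulus.

\begin{lemma}\label{skew}
Put $s=2\rho\sqrt{nM}$, and fix a line $l_0$. The sum of $|N(l_0)\cap N(l)|$, over all $l$ skew to $l_0$ for which this quantity is at least $s$, is at most $2\rho n$.
\end{lemma}

\begin{proof}
We first show that any two distinct lines $l_1,l_2$, both skew to $l_0$, satisfy
\begin{equation}\label{three}
|N(l_0)\cap N(l_1)\cap N(l_2)|\leq\rho M.
\end{equation}
Write $l_i=(x_i,x_i')$. Translate the unprimed and primed points separately, so that $x_0=x_0'=0$. Then $\delta_i:=\|x_i\|^2-\|x_i'\|^2\neq0$ for $i=1,2$. A common neighbour $(y,y')$ satisfies
$$\|y\|=\|y'\|,\qquad 2x_i\cdot y-2x_i'\cdot y'=\delta_i\quad(i=1,2).$$
It suffices to show that $y$ lies on a fixed conic.

If $x_1',x_2'$ are linearly independent, the last two equations give $y'=By+b$, with a fixed matrix $B$ and a vector $b\neq0$. So $y$ is a zero of $\|By+b\|^2-\|y\|^2$, a polynomial with nonzero constant term.

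Otherwise $\alpha_1x_1'+\alpha_2x_2'=0$ for some $(\alpha_1,\alpha_2)\neq(0,0)$, and
$$2(\alpha_1x_1+\alpha_2x_2)\cdot y=\alpha_1\delta_1+\alpha_2\delta_2.$$
If this equation were trivial, both $\alpha_i$ would be nonzero. With $t=-\alpha_1/\alpha_2$ we would then have $(x_2,x_2')=t(x_1,x_1')$ and $\delta_2=t\delta_1$. The former gives $\delta_2=t^2\delta_1$, so $t=1$ and $l_1=l_2$, a contradiction. This proves \eqref{three}.

Now let $\Sigma$ be the sum in the lemma. It has at most $\Sigma/s$ terms. By Cauchy-Schwarz on $N(l_0)$, together with \eqref{deg} and \eqref{three},
$$\frac{\Sigma^2}{\rho n}\leq\Sigma+\frac{\Sigma^2}{s^2}\,\rho M=\Sigma+\frac{\Sigma^2}{4\rho n}\,.$$
Hence $\Sigma\leq2\rho n$.
\end{proof}

\noindent{\sf Step 3. Tame triples.}
This step is what prevents a logarithmic loss at cut vertices of $G$. The letter $q$ ranges over $2,4,8,\ldots$. For an isometry $g$, put $\kappa(g)=|Q\cap g^{-1}Q|$, and let
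$$S_q=\{g:\ \kappa(g)\geq\max(2,n/q)\}.$$
If $\kappa(g)\geq2$, the {\em scale} of $g$ is the least $q$ with $g\in S_q$; it satisfies $\kappa(g)\leq2n/q$. Theorem \ref{GK} gives
\begin{equation}\label{rich}
|S_q|\ll nq^2,\qquad\sum_{g\in S_q}\kappa(g)^2\ll n^3\log q,\qquad
\sigma_q:=\sum_{g\ \mathrm{of\ scale}\ q}\kappa(g)^3\ll\frac{n^4}{q}\,.
\end{equation}

Let $R_q(x)$ be the set of rotations about $x\in Q$ that belong to $S_q$, including the identity. Any other rotation has only one centre, so
$$\sum_{x\in Q}|R_q(x)|\ll nq^2,\qquad\sum_{x\in Q}\sum_{h\in R_q(x)}\kappa(h)^2\ll n^3\log q.$$
Let $\Lambda$ be a large constant, depending only on $m$. Call a triple $(x;y,z)$ of distinct points of $Q$ {\em tame} if, for every $q$,
\begin{equation}\label{tame}
|R_q(x)|\leq\Lambda q^3,\qquad|\{h\in R_q(x):\ hy,hz\in Q\}|\leq\Lambda\log^3q.
\end{equation}
The sum of $q^{-1}+\log^{-2}q$ over powers of two converges. By Markov's inequality, only $O(n^3/\Lambda)$ triples of distinct points fail to be tame, with a constant independent of $\Lambda$.

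\begin{lemma}\label{cut}
For all $x,x'\in Q$ and all $q$, there are $O(n^2\log^3q)$ triples $(g,y,z)$ such that $g\in S_q$, $gx=x'$, the triple $(x;y,z)$ is tame, and $gy,gz\in Q$.
\end{lemma}

\begin{proof}
We may assume that $x$ satisfies the first condition in \eqref{tame} at all scales, and treat the two orientations separately. Let $g_1,\ldots,g_J$ be the isometries in $S_q$ of one orientation that take $x$ to $x'$. Put
$$B_i=(Q\cap g_iQ)\setminus\{x'\},\qquad h_{ij}=g_j^{-1}g_i.$$
Then $|B_i|\geq n/(2q)$. Each $h_{ij}$ is a rotation about $x$, with $\kappa(h_{ij})\geq|B_i\cap B_j|+1$. For fixed $i$, these rotations are distinct.

By Cauchy-Schwarz, $\sum_{i,j}|B_i\cap B_j|\geq J^2n/(4q^2)$. So at least $J^2/(8q^2)$ pairs $(i,j)$ have $|B_i\cap B_j|\geq n/(8q^2)$, and for them $h_{ij}\in R_{8q^2}(x)$. Thus $J/(8q^2)\leq\Lambda(8q^2)^3$, that is $J\ll q^8$.

Let $T_i$ be the set of $(y',z')\in B_i^2$ for which $(x;g_i^{-1}y',g_i^{-1}z')$ is tame. We need to bound $\tau=\sum_i|T_i|$, and by Cauchy-Schwarz
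$$\tau^2\leq n^2\sum_{i,j}|T_i\cap T_j|.$$
Consider first the pairs with $h_{ij}\in R_{q^8}(x)$. If $(y',z')\in T_i\cap T_j$, then $h_{ij}$ takes both $g_i^{-1}y'$ and $g_i^{-1}z'$ into $Q$. By \eqref{tame}, for fixed $i$ and $(y',z')\in T_i$ this happens for $O(\log^3q)$ values of $j$. These pairs therefore contribute $O(\tau\log^3q)$ to the sum. Every other pair has $|B_i\cap B_j|\leq n/q^8$, so together they contribute at most $J^2n^2/q^{16}\ll n^2$. Hence $\tau^2\ll n^2(\tau\log^3q+n^2)$, and the lemma follows.
\end{proof}

\noindent{\sf Step 4. The energy estimate.}
For a subgraph $H$ of $G$, let $\Phi_H$ be the set of injective maps $\varphi:V(H)\to Q$ such that every edge goes to an admissible pair, and $(\varphi(v);\varphi(u),\varphi(w))$ is tame for every path $uvw$ in $H$. Let $\E_H$ be the number of pairs $(\varphi,\psi)\in\Phi_H^2$ of the same type. If $\Lambda$ and $n$ are large, then $|\Phi_G|\geq|Q|^m/2$. Cauchy-Schwarz yields
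\begin{equation}\label{cs}
|\Delta_G(\P)|\gg\frac{n^{2m}}{\E_G}\,.
\end{equation}

\begin{lemma}\label{energy}
If $H$ is connected and bridgeless, with $k\geq3$ vertices, then
\begin{equation}\label{en}
\E_H\ll\rho^{k-1}n^{k+1}\sqrt{M/n}\;+\;n^{k-3}\sum_q\sigma_q\log^{3k}q.
\end{equation}
\end{lemma}

\begin{proof}
A pair $(\varphi,\psi)$ counted by $\E_H$ assigns a line $l_v=(\varphi(v),\psi(v))$ to each vertex $v$, and adjacent vertices receive adjacent lines. We choose these lines in a suitable order. The first has at most $n^2$ choices. By \eqref{deg}, a vertex with a neighbour already placed has at most $\rho n$.

Call a path $uvw$ in $H$ a {\em cyclic hinge} if it is part of a cycle. It is {\em bent} if $l_u$ and $l_w$ are skew. There are $O(1)$ cyclic hinges, and three cases to consider.

\medskip{\sf Case (i).} Some cyclic hinge $uvw$ is bent, and $|N(l_u)\cap N(l_w)|<s$.

Take a cycle containing the hinge. Place its vertices other than $v$ in order from $u$ to $w$. Then place $v$, in fewer than $s$ ways, and then the rest of $H$. The number of pairs is
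$$\ll n^2(\rho n)^{k-2}s\ll\rho^{k-1}n^{k+1}\sqrt{M/n}.$$

{\sf Case (ii).} Some cyclic hinge $uvw$ is bent, and $|N(l_u)\cap N(l_w)|\geq s$.

Place $u$ first. By Lemma \ref{skew}, there are at most $2\rho n$ choices for $l_v$ and $l_w$ together. The number of pairs is $\ll n^2(\rho n)^{k-2}$, which is within the bound of Case (i).

\medskip{\sf Case (iii).} No cyclic hinge is bent.

For each cyclic hinge, choose an isometry taking its image under $\varphi$ to its image under $\psi$. Let $q$ be the largest scale of these isometries, so that all of them lie in $S_q$. Start with a hinge attaining this scale. Its three lines can be chosen in at most $\sigma_q$ ways.

Since $H$ has no bridge, each of its blocks is $2$-connected, and every path with two edges inside a block is a cyclic hinge. Once a hinge in a block has been placed, the block can be completed one vertex at a time. Indeed, take an unplaced vertex $w$ of the block with a placed neighbour $v$ in the block, and let $u$ be a placed neighbour of $v$ in the block. There are at most $n$ choices for $\varphi(w)$. As $uvw$ is not bent, the distances from $\psi(w)$ to the distinct points $\psi(u),\psi(v)$ are then known. This leaves at most two choices for $\psi(w)$.

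Complete the first block in this way, and move outwards through the tree of blocks. Each new block has exactly one placed vertex $v$. Choose two neighbours $u,w$ of $v$ in that block. By Lemma \ref{cut} with $(x,x')=l_v$, there are $O(n^2\log^3q)$ choices for $l_u$ and $l_w$. Then complete the block as before.

There are fewer than $k$ blocks, so the total for a given $q$ is $O(\sigma_qn^{k-3}\log^{3k}q)$. Summing over $q$ gives the second term of \eqref{en}.
\end{proof}

To finish, suppose that $G$ has no bridge, and take $\varepsilon=c/(4m)$ and $H=G$. In both alternatives of Lemma \ref{adm}, one has $\rho^{m-1}\sqrt{M/n}\ll1$. By \eqref{rich},
$$\sum_q\sigma_q\log^{3m}q\ll n^4\sum_q\frac{\log^{3m}q}{q}\ll n^4.$$
Thus $\E_G\ll n^{m+1}$, and \eqref{cs} proves Theorem \ref{main}. \hfill$\Box$

\section{Proof of Theorem \ref{inverse} and Corollary \ref{gp}}

If $G$ has no bridge, put $H=G$, $L=K$ and $\varepsilon=c/(4m)$. Otherwise let $H$ be a cycle in $G$, and put $L=Kn^\delta$ and $\varepsilon=\min(c/4,\delta)/m$. Let $k$ be the number of vertices of $H$. We want the conclusion with powers of $L$. We may assume that $n$ is large and $L\leq n^{c/5}$, for otherwise a single point serves as $Z$. In particular, \eqref{few} holds and Steps 1--4 apply.

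It is enough to find either a set satisfying (i), or a line or circle containing $L^{-O(1)}n$ points of $\P$. In the latter event \eqref{dist} gives $D\leq L^{O(1)}n$. The points on the line then satisfy (i), and those on the circle satisfy (ii).

By \eqref{deg}, $\E_G\leq(\rho n)^{m-k}\E_H$. So \eqref{cs} gives $\E_H\gg n^{k+1}/L$, and one of the two terms in \eqref{en} is this large.

\medskip{\sf Case (i).} The first term is large, that is $\rho^{k-1}\sqrt{M/n}\gg1/L$.

In alternative (a) of Lemma \ref{adm}, the left-hand side is $O(n^{-c/4})$, which contradicts $L\leq n^{c/5}$. Hence alternative (b) holds, and $M\gg n/L^2$. Some curve contains at least $M/2$ points of $\P$. It is heavy, so it is a line or a circle, as required.

\medskip{\sf Case (ii).} The second term is large, that is $\sum_q\sigma_q\log^{3k}q\gg n^4/L$.

By \eqref{rich}, the terms with $q>q_0$ sum to $O(n^4q_0^{-1/2})$. For a suitable power of two $q_0\sim L^2$, the terms with $q\leq q_0$ therefore make up half of the sum. They total at most $|S_{q_0}|n^3\log^{3k}q_0$. Thus there is a set $S\subseteq S_{q_0}$ of isometries of one orientation with $|S|\gg n/L^2$. We now pass to the affine group, as Mansfield and Passant \cite{MP} do for triangles.

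Apply Cauchy-Schwarz to the sets $Q\cap gQ$, $g\in S$. At least $|S|^2/(2q_0^2)$ pairs $g,h\in S$ have
$$\kappa(g^{-1}h)\geq|Q\cap gQ\cap hQ|\geq\frac{n}{2q_0^2}\geq2.$$
By \eqref{rich}, these products $g^{-1}h$ take $O(nq_0^4)$ values. So the equation $g^{-1}h=g'^{-1}h'$ has $\gg|S|^4/(nq_0^8)$ solutions in $S$.

Identify $\R^2$ with $\C$. The elements of $S$ all have the form $z\mapsto az+b$, or all have the form $z\mapsto a\bar z+b$. Dropping the conjugation does not change the number of solutions. By Theorem \ref{aff}, some $\mu\geq L^{-O(1)}n$ of the points $(a,b)$ lie on a complex line. The corresponding $\mu$ isometries either all take some point $z_0$ to the same point $z_1$, or all have the same linear part.

Suppose they all take $z_0$ to $z_1$. Each takes at least $n/(2q_0)$ points of $Q\setminus\{z_0\}$ into $Q$. So some $x\in Q\setminus\{z_0\}$ is taken into $Q$ by at least $\mu/(2q_0)$ of them. Its images are distinct, since isometries of one orientation that agree at two points coincide. They lie on a circle about $z_1$, as required.

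Suppose instead that they have the same linear part $U$. Let $r(v)$ be the number of representations of $v$ as a difference of two points of $Q$. Counting the quadruples $(x,y,gx,gy)\in Q^4$ and using Cauchy-Schwarz, we get
$$\sum_vr(v)^2\geq\sum_vr(v)r(Uv)\geq\mu\,\frac{n^2}{q_0^2}\geq L^{-O(1)}n^3.$$
The Balog-Szemer\'edi-Gowers theorem \cite{TV} gives $Z\subseteq Q$ with $|Z|\geq L^{-O(1)}n$ and $|Z-Z|\leq L^{O(1)}|Z|$. This proves Theorem \ref{inverse}. \hfill$\Box$

\medskip
For Corollary \ref{gp}, apply Theorem \ref{inverse} with $K=\max(2,|\Delta_G(\P)|/n^{m-1})$. If $|Z|<\sqrt n$, then $K$ is at least a fixed power of $n$, and we are done. Otherwise (ii) is excluded, since no four points are concyclic. So (i) holds.

The set $Z$ lies in a torsion-free group. By the Pl\"unnecke-Ruzsa inequality and Ruzsa's modelling lemma \cite{TV}, at least half of $Z$ is Freiman $2$-isomorphic to a subset of $\mathbb Z/N\mathbb Z$, for some $N\leq K^{O(1)}|Z|$. As $Z$ has no three collinear points, this yields a subset of $\{1,\ldots,N\}$ of density at least $K^{-O(1)}$ with no nontrivial three-term progression. By the theorem of Kelley and Meka \cite{KM}, such a set has density at most $\exp(-(\log N)^{\beta_0})$ for large $N$, where $\beta_0>0$ is absolute. Since $N\geq\sqrt n/2$, the corollary follows with any $\beta<\beta_0$. \hfill$\Box$

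\end{document}
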